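\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\baire}{\mathcal N}
\newcommand{\M}{\mathfrak M}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\cong_{\mathrm{met}}}
\DeclareMathOperator{\Lip}{Lip}

\title{Classification by Polish Group Actions is Effective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\Delta^1_1$ equivalence relation which is Borel reducible to equality on
the reals has a $\Delta^1_1$ reduction to it, by a theorem of Harrington,
Kechris and Louveau. We prove the corresponding theorem for classification by
arbitrary Polish group actions: if a $\Delta^1_1$ equivalence relation is
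Borel reducible to an orbit equivalence relation, then it is $\Delta^1_1$
reducible to isomorphism of Polish metric structures. No effectivity is assumed
of the group or the action, and the given reduction need only be correct on a
set which is comeager in the Gandy-Harrington topology. It follows that
reducibility to an orbit equivalence relation, a $\Sigma^1_2$ property on its
face, is $\Pi^1_1$ in the codes, and that its failure is always witnessed by
Baire category. The main step is a smoothing theorem, which replaces an
approximately separable $\Delta^1_1$ family of Lipschitz functions by a nearby
separable one.
\end{abstract}

\section{Introduction}

Let $E$ and $F$ be equivalence relations on standard Borel spaces. A
\emph{reduction} of $E$ to $F$ is a function $f$ satisfying
$xEy\iff f(x)Ff(y)$, and $E$ is \emph{Borel reducible} to $F$ if some reduction
is Borel. We call $E$ \emph{classifiable by orbits} if it is Borel reducible to
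the orbit equivalence relation of a Borel action of a Polish group. This
notion includes classification by real numbers, by countable structures and by
separable metric spaces; see \cite{BK,Gao,Hjorth}. Not every Borel equivalence
relation is classifiable by orbits. Kechris and Louveau \cite{KL} showed that
$E_1$, eventual agreement of sequences of reals, is not.

Fokina, Friedman and T\"ornquist \cite{FFT} studied the version of this theory
in which relations and reductions are required to be $\Delta^1_1$, or
\emph{Hyp}. They showed that a Borel reduction \emph{from} one of the standard
benchmarks into a Hyp relation may need a parameter, even if the benchmark has
only two classes. For reductions \emph{to} a benchmark, that is, for
classifications, the basic positive result is the following.

\medskip
\noindent\textbf{Effectivity of smoothness} (Harrington-Kechris-Louveau
\cite{HKL}). \emph{A Hyp equivalence relation which is Borel reducible to
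equality on $2^\omega$ is Hyp reducible to equality on $2^\omega$.}
\medskip

The first question in \cite{FFT} is whether this persists at the next
benchmark, $E_0$. One may ask the same of every notion of classification: can a
parameter ever help to compute complete invariants? There is no general reason
for a negative answer. Borel reducibility is $\boldsymbol\Sigma^1_2$-complete
already among countable Borel equivalence relations \cite{AK}, and so is Borel
$3$-colorability of graphs \cite{TV}.

In this article we settle the problem for classification by orbits. (We do not
settle it for $E_0$.) Let $\iso$ denote isomorphism of Polish metric structures
of diameter at most $1$ with countably many $1$-Lipschitz predicates. This is a
$\Sigma^1_1$ equivalence relation which is Borel bireducible with the universal
orbit equivalence relation \cite{EFPRTT,GK}.

\medskip
\noindent\textbf{Theorem A.} \emph{For a Hyp equivalence relation $E$ on Baire
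space the following are equivalent.
\begin{enumerate}[\rm (1)]
\item $E$ is classifiable by orbits.
\item $E$ is Hyp reducible to $\iso$.
\item The restriction of $E$ to some Borel set which is comeager in the
Gandy-Harrington topology is classifiable by orbits.
\end{enumerate}}
\medskip

There are two difficulties. The group, the action and the reduction in (1) are
arbitrary, so none of them may appear in the reduction we construct. Moreover
$E$ is only reducible to an orbit equivalence relation, so its classes need not
carry any Borel notion of ``most points'' with which to form invariants. This
already happens for a smooth relation without a Borel selector. Our substitute
for such a notion is the following principle.

\medskip
$(*)$ \emph{Suppose $E$ satisfies {\rm (3)}, $\eps>0$ is rational and $\D$ is a
$\Pi^1_1$ family of Hyp pseudometrics. Suppose that whenever $uEv$, the point
$u$ lies in a $\Delta^1_1(v)$ set which has diameter at most $\eps$ for some
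$d\in\D$. Then $d$ can be chosen to depend on $u$ alone.}
\medskip

We use $(*)$ to attach metric structures to the $E$-classes, adding one sort at
a time. The points of each new sort are Lipschitz functions on the old sorts.
The reflection arguments which produce these functions give only approximate
separability on each class. The central step (Theorem~\ref{smooth}) makes the
separability exact, at the cost of a small perturbation.

The practice of reading off Hyp objects from Borel ones at Gandy-Harrington
generic points, without proving a dichotomy, was developed systematically by
Thornton \cite{Thornton}. We follow it here. The transfinite induction in our
proof runs along a variant of Hjorth's Scott analysis for Polish group actions,
for which see \cite{Drucker}; compare also the metric Scott analysis of
\cite{BDNT}.

Theorem A relativizes, and it has consequences which do not mention
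effectivity.

\medskip
\noindent\textbf{Theorem B.} \emph{The set of codes of Borel equivalence
relations which are classifiable by orbits is $\Pi^1_1$, and it is
$\boldsymbol\Pi^1_1$-complete.}

\medskip
\noindent\textbf{Theorem C.} \emph{Let $E$ be a Borel equivalence relation on a
standard Borel space $X$. Each of the following implies that $E$ is
classifiable by orbits.
\begin{enumerate}[\rm (a)]
\item For every Polish topology generating the Borel sets of $X$, the
restriction of $E$ to some comeager Borel set is classifiable by orbits.
\item $E$ has a reduction to an orbit equivalence relation which is Baire
measurable for every such topology.
\item $X$ is a countable union of Borel sets on each of which $E$ is
classifiable by orbits.
\item There is an $E$-invariant Borel map $p:X\to2^\omega$ such that $E$ is
classifiable by orbits on each fiber of $p$.
\end{enumerate}}
\medskip

By (a), if a Borel equivalence relation is not classifiable by orbits, then in a
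suitable topology it remains unclassifiable on every comeager set. The
corresponding statement for reducibility to $E_0$ is false, since every
countable Borel equivalence relation is hyperfinite on a comeager set
\cite{HK}. In (d) no uniformity in the fiber is assumed.

\medskip
\noindent\textbf{Organization.} \S2 collects the facts we need from effective
descriptive set theory. We prove $(*)$ in \S3. In \S4 we introduce Hyp fields of
metric structures and prove the smoothing theorem. Theorem A is proved in \S5.
Theorems B and C are derived in \S6, which ends with some questions.

\section{Background}

We write $\baire$ for $\omega^\omega$, Hyp for $\Delta^1_1$ and Hyp$(v)$ for
$\Delta^1_1(v)$. The classes $\Sigma^1_1$ and $\Pi^1_1$ are lightface, and their
boldface versions are called analytic and coanalytic. The letters
$\eps,\delta,\eta,r$ denote positive rationals. General references are
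\cite{Moschovakis}, \cite{Kechris} and \cite{Gao}.

Hyp sets and Hyp functions have integer codes. The codes form a $\Pi^1_1$ set,
on which the coded object has both a uniform $\Sigma^1_1$ and a uniform
$\Pi^1_1$ definition. The same holds for Hyp$(v)$, uniformly in $v$. We use
freely the separation theorem for $\Sigma^1_1$ sets and the first reflection
theorem. Separation and number uniformization for $\Pi^1_1$ give the following.

\begin{fact}\label{select}
Let $I\subseteq\omega$ be nonempty and $\Pi^1_1$.
\begin{enumerate}[\rm (1)]
\item {\rm (Selection)} Let $A$ be a $\Sigma^1_1$ subset of a recursively
presented Polish space $X$, and let $P\subseteq X\times I$ be $\Pi^1_1$ with
$(\forall x\in A)(\exists e)P(x,e)$. Then there are a Hyp sequence $(e_k)$ in
$I$ and a Hyp function $i:X\to\omega$ such that $P(x,e_{i(x)})$ for all
$x\in A$.
\item {\rm (Dependent choice)} If $P\subseteq I\times I$ is $\Pi^1_1$ and
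$(\forall e\in I)(\exists e')P(e,e')$, then every $e_0\in I$ begins a Hyp
sequence with $P(e_k,e_{k+1})$ for all $k$.
\end{enumerate}
\end{fact}

The \emph{Gandy-Harrington topology} $\tau_n$ on $\baire^n$ is generated by the
$\Sigma^1_1$ subsets of $\baire^n$.

\begin{fact}[{see \cite[\S4.1, Appendix A]{Gao}}]\label{GH}
The topology $\tau_n$ is second countable and Baire. The set
$\{x:\omega_1^x=\omega_1^{\mathrm{CK}}\}$ is $\tau_1$-open and dense, and the
restriction of $\tau_1$ to it is Polish.
\end{fact}

In any topological space the sets with the Baire property are closed under the
Souslin operation \cite[29.14]{Kechris}. Hence the preimage of an analytic set
under a Baire measurable map into a Polish space has the Baire property. In
particular analytic sets have the Baire property in $\tau_n$.

If $S\subseteq\baire^n$ is $\Sigma^1_1$, we say that a property holds
\emph{almost everywhere} (a.e.) on $S$ if it fails only on a $\tau_n$-meager
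subset of $S$.

\begin{lemma}\label{ae}
Let $S\subseteq\baire^n$ be $\Sigma^1_1$.
\begin{enumerate}[\rm (1)]
\item A $\Pi^1_1$ property which holds a.e.\ on $S$ holds everywhere on $S$.
\item If $S\neq\emptyset$ and almost every point of $S$ lies in one of countably
many sets with the Baire property, then one of these sets contains almost every
point of some nonempty $\Sigma^1_1$ subset of $S$.
\item Let $\sigma:\baire^n\to\baire^m$ be the projection to $m$ distinct
coordinates, and let $B\subseteq\baire^m$ have the Baire property in $\tau_m$.
Then $B$ holds a.e.\ on $\sigma[S]$ iff $\sigma^{-1}[B]$ holds a.e.\ on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the exceptional set is open and meager, hence empty. Part (2) is the
Baire category theorem. For (3), $\sigma$ is continuous and open, so preimages
of meager sets are meager. This gives the forward implication. If $B$ does not
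hold a.e.\ on $\sigma[S]$, then it fails a.e.\ on a nonempty $\Sigma^1_1$ set
$A\subseteq\sigma[S]$. So $\sigma^{-1}[B]$ fails a.e.\ on the nonempty
$\Sigma^1_1$ set $S\cap\sigma^{-1}[A]$.
\end{proof}

A \emph{metric structure} will be a nonempty complete separable metric space of
diameter at most $1$, together with a sequence of $[0,1]$-valued binary
predicates, each $1$-Lipschitz in each variable. Unary predicates are regarded
as binary ones. An \emph{isomorphism} is a surjective isometry preserving the
predicates. A structure is coded by the values of its metric and predicates on
a dense sequence, with repetitions allowed. The codes form a $\Pi^0_1$ subset of
the Hilbert cube, and $\iso$ is the relation of coding isomorphic structures.

If $(a_m)$ and $(b_n)$ are the given dense sequences of two structures, an
isomorphism $\pi$ is coded by the array of distances from $\pi(a_m)$ to $b_n$.
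That an array codes an isomorphism is an arithmetical condition on the array
and the two codes. Thus a quantifier over isomorphisms is a quantifier over
reals.

\begin{fact}[{Elliott et al.\ \cite[Theorem 2.2]{EFPRTT}}]\label{below}
The relation $\iso$ is classifiable by orbits.
\end{fact}

(The structures in \cite{EFPRTT} carry closed relations. To apply their theorem,
replace each predicate by its rational sublevel sets.)

\medskip
\noindent\textbf{Notation.} The $E$-class of $u$ is $[u]$. For
$S\subseteq\baire^2$ we put
\[
S^v=\{u:(u,v)\in S\},\qquad R(S)=\{(u,u'):(\exists v)\ u,u'\in S^v\}.
\]
The $N$-fold composite of a relation $R$ is $R^{(N)}$, and $\Delta$ is the
diagonal of $\baire^2$.

\section{The basic tool: an exchange of quantifiers}

\emph{From here until the proof of Theorem A, $E$ is a Hyp equivalence relation
on $\baire$ satisfying condition {\rm (3)} of that theorem.} We fix a
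$\tau_1$-comeager Borel set $W$, a Polish group $G$ acting on a space $Y$, and a
Borel map $f:\baire\to Y$ such that
\[
uEv\iff f(u)\in G\cdot f(v)\qquad(u,v\in W).
\]
By \cite[5.2.1]{BK} we may assume that $Y$ is Polish and the action is
continuous. Let $V_r$ be the open ball of radius $r$ about $1$ in a compatible
right-invariant metric on $G$. Then $V_r^{-1}=V_r$ and
$V_rV_{r'}\subseteq V_{r+r'}$. None of these objects is assumed to be effective.
They will serve only to prove that certain Hyp objects exist.

\begin{defn}
A $\Sigma^1_1$ relation $R\subseteq E$ is \emph{$r$-short} if
$f(u')\in V_r\cdot f(u)$ for almost every $(u,u')\in R$.
\end{defn}

\begin{lemma}\label{short}
\begin{enumerate}[\rm (1)]
\item If $R$ is $r$-short, then $R\cup\Delta$ is $r$-short and $R^{(N)}$ is
$Nr$-short.
\item For every $r$, every nonempty $\Sigma^1_1$ set $S\subseteq E$ has a
nonempty $\Sigma^1_1$ subset $S'$ such that $R(S')$ is $r$-short.
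\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first statement is clear. For the second, consider the $\Sigma^1_1$ set
of $R$-chains $(u^0,\dots,u^N)$. By Lemma~\ref{ae}(3), almost every chain has
$f(u^{i+1})\in V_r\cdot f(u^i)$ for all $i<N$, and so
$f(u^N)\in V_{Nr}\cdot f(u^0)$. Now apply Lemma~\ref{ae}(3) to the projection to
$(u^0,u^N)$.

(2) Countably many sets $V_{r/2}\gamma$ cover $G$, and almost every
$(u,v)\in S$ lies in $W^2$. So there are $\gamma\in G$ and a nonempty
$\Sigma^1_1$ set $S'\subseteq S$ with $f(u)\in V_{r/2}\gamma\cdot f(v)$ a.e.\ on
$S'$. Almost every triple $(u,u',v)$ with $(u,v),(u',v)\in S'$ then satisfies
$f(u')\in V_r\cdot f(u)$. Project to $(u,u')$.
\end{proof}

\begin{defn}
Let $d$ be a Hyp pseudometric on $\baire$. We say that $v$ \emph{$\eps$-locates}
$u$ for $d$ if $u$ belongs to a $\Sigma^1_1(v)$ subset of $[v]$ of $d$-diameter
at most $\eps$.
\end{defn}

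By reflection, the set may be taken to be Hyp$(v)$. Hence this is a $\Pi^1_1$
condition on $u$, $v$ and a code for $d$. Note that if $S\subseteq E$ is
$\Sigma^1_1$ and $d\le\eps$ on $R(S)$, then $v$ $\eps$-locates $u$ for $d$
whenever $(u,v)\in S$, as witnessed by $S^v$.

The next proof is an adaptation of the usual proof of Pettis' theorem.

\begin{prop}\label{UC}
Let $\D$ be a set of Hyp pseudometrics. Suppose that whenever $uEv$, the point
$v$ $\eps$-locates $u$ for some $d\in\D$. Then for every nonempty $\Sigma^1_1$
set $A\subseteq\baire$ there are a nonempty $\Sigma^1_1$ set $A'\subseteq A$,
some $d\in\D$ and some $r$ such that $d\le\eps$ on every $r$-short relation
contained in $A'\times A'$.
\end{prop}

\begin{proof}
Enumerate as $(d_k,S_k)$ the pairs consisting of a member of $\D$ and a
$\Sigma^1_1$ subset of $\baire^2$. Let $L_k$ be the set of $(u,v)\in S_k$ such
that $S_k^v$ has $d_k$-diameter at most $\eps$. Each $L_k$ is a difference of
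analytic sets, and the $L_k$ cover $E$.

By the Jankov-von Neumann theorem \cite[18.1]{Kechris} there is a map
$s:G\cdot f[W]\to W$ with $f(s(p))\in G\cdot p$ which is measurable for the
$\sigma$-algebra generated by the analytic sets. For $u\in W$ and $g\in G$ we
have $uE\,s(g\cdot f(u))$. Hence the sets
\[
C_k=\{(u,g)\in W\times G:(u,s(g\cdot f(u)))\in L_k\}
\]
cover $W\times G$. They have the Baire property in $(\baire,\tau_1)\times G$,
which is a product of second countable Baire spaces. So some $C_k$ is comeager
in a set $A'\times U$, where $A'\subseteq A$ is nonempty and $\Sigma^1_1$, and
$U=\gamma V_r$. By the Kuratowski-Ulam theorem, for almost every $u\in A'$ the
set $G_u=\{g\in U:(u,g)\in C_k\}$ is comeager in $U$.

Let $u,u'$ be two such points, and suppose $f(u')=h\cdot f(u)$ with $h\in V_r$.
The open set $U\cap Uh$ contains $\gamma h$. So there are $g\in G_u$ and
$g'\in G_{u'}$ with $g=g'h$. Then $g\cdot f(u)=g'\cdot f(u')$. If $v$ is the
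value of $s$ at this point, then $(u,v),(u',v)\in L_k$, and therefore
$d_k(u,u')\le\eps$.

Thus $d_k\le\eps$ a.e.\ on every $r$-short $R\subseteq A'\times A'$. By
Lemma~\ref{ae}(1) this holds everywhere on $R$.
\end{proof}

A \emph{$\Pi^1_1$ family} of Hyp pseudometrics is a family $(d_e)_{e\in I}$ in
which $I\subseteq\omega$ is $\Pi^1_1$ and $d_e$ is Hyp uniformly in $e\in I$. We
can now prove $(*)$.

\begin{thm}\label{exchange}
Let $\D$ be a $\Pi^1_1$ family of Hyp pseudometrics. Suppose that whenever
$uEv$, the point $v$ $\eps$-locates $u$ for some $d\in\D$. Then for every $u$
there is $d\in\D$ such that every $v\in[u]$ $\eps$-locates $u$ for $d$.
\end{thm}

\begin{proof}
The set $A$ of those $u$ for which the conclusion fails is $\Sigma^1_1$. Suppose
it is nonempty, and take $A',d,r$ from Proposition~\ref{UC}. The set
\[
S=\{(u,v)\in E: u\in A'\text{ and $v$ does not $\eps$-locate $u$ for }d\}
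\]
is $\Sigma^1_1$ and nonempty. By Lemma~\ref{short} it has a nonempty
$\Sigma^1_1$ subset $S'$ such that $R(S')$ is $r$-short. As
$R(S')\subseteq A'\times A'$, we get $d\le\eps$ on $R(S')$. So $v$
$\eps$-locates $u$ for $d$ whenever $(u,v)\in S'$, a contradiction.
\end{proof}

\section{Hyp fields of metric structures}

\subsection{Fields and markings}

We write $u_m$ for the pair $(u,m)\in\baire\times\omega$.

\begin{defn}
A \emph{field} $\M$ consists of a Hyp pseudometric $\rho\le1$ on
$\baire\times\omega$ and a Hyp sequence of functions
$P_i:(\baire\times\omega)^2\to[0,1]$ such that
\begin{enumerate}[(i)]
\item $\rho(u_m,v_n)=1$ unless $uEv$;
\item if $uEv$, then $\inf_n\rho(u_m,v_n)=0$ for every $m$;
\item each $P_i$ is $1$-Lipschitz for $\rho$ in each variable.
\end{enumerate}
We let $\M_u$ be the metric structure obtained by completing $[u]\times\omega$.
The field is \emph{complete} if $\M_x$ and $\M_y$ are isomorphic only when
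$xEy$.
\end{defn}

We also write $u_m$ for the corresponding point of $\M_u$. If $uEv$, then $\M_u$
and $\M_v$ are the same structure, and both $(u_m)_m$ and $(v_m)_m$ are dense in
it. The code of $\M_u$ with respect to $(u_m)_m$ is a Hyp function of $u$. So a
complete field gives a Hyp reduction of $E$ to $\iso$. Being a field and being a
complete field are $\Pi^1_1$ properties of a code.

Let $\Lip(\M_u)$ be the set of $1$-Lipschitz functions from $\M_u$ to $[0,1]$,
with the supremum norm.

\begin{defn}
A \emph{marking} $Q$ of $\M$ assigns to each $u$ a function $Q_u\in\Lip(\M_u)$
in such a way that $(u,m)\mapsto Q_u(u_m)$ is Hyp. We put
\[
d_Q(u,v)=\|Q_u-Q_v\|\ \text{ if }uEv,\qquad d_Q(u,v)=1\ \text{ otherwise.}
\]
The marking is \emph{$\eps$-narrow} if $v$ $\eps$-locates $u$ for $d_Q$ whenever
$uEv$. It is \emph{narrow} if it is $\eps$-narrow for every $\eps$. Two markings
$Q,Q'$ are \emph{within $\eps$} of each other if $\|Q_u-Q'_u\|\le\eps$ for all
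$u$.
\end{defn}

Unlike a predicate, a marking may vary within a class. Narrowness is an
effective way of saying that it varies in a separable set. For $uEv$ we have
$Q_u(v_n)=\inf_m\big(Q_u(u_m)+\rho(u_m,v_n)\big)$. Hence $d_Q$ is a Hyp
pseudometric, uniformly in the codes, and all the notions just defined are
$\Pi^1_1$ in the codes.

Any Hyp function $c:\baire\times\omega\to[0,1]$ determines a marking $\hat c$ by
\[
\hat c_u(b)=\inf_m\big(c(u_m)+\rho(u_m,b)\big)\qquad(b\in\M_u).
\]
The same formula recovers any $\Lambda\in\Lip(\M_u)$ from its values at the
points $u_m$. Therefore
\begin{equation}\label{env}
\|\hat c_u-\Lambda\|\le\sup_m|c(u_m)-\Lambda(u_m)|.
\end{equation}

\begin{lemma}[Interpolation]\label{interp}
Let $\M$ be a field, let $R\subseteq E$ be reflexive, symmetric and
$\Sigma^1_1$, and let $N\ge1$. Let $U_i,L_i$, for $0\le i\le N$, be $\Sigma^1_1$
subsets of $\baire\times\omega$. Suppose there is $\eta$ such that
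\[
i<j,\quad u_m\in U_i,\quad v_n\in L_j,\quad uR^{(N)}v
\quad\Longrightarrow\quad\rho(u_m,v_n)\ge\eta .
\]
Then there is a Hyp function $c:\baire\times\omega\to[0,1]$ such that $c\le i/N$
on $U_i$ and $c\ge i/N$ on $L_i$ for every $i$, and $d_{\hat c}\le1/N$ on $R$.
\end{lemma}

\begin{proof}
Let $H$ be the reflexive symmetric $\Sigma^1_1$ graph on $\baire\times\omega$
which joins $u_m$ to $v_n$ when $uRv$ and $\rho(u_m,v_n)<\eta/N$. For $i<N$ let
$K_i$ be the set of points at $H$-distance less than $j-i$ from $L_j$ for some
$j>i$. This set is $\Sigma^1_1$. By hypothesis $U_i\cap K_i=\emptyset$, and
$H[K_i]\subseteq K_{i-1}$ for $i\ge1$. Put $B_{-1}=\emptyset$. By separation we
can choose successively Hyp sets $B_0,\dots,B_{N-1}$ with
\[
U_i\cup H[B_{i-1}]\subseteq B_i,\qquad B_i\cap K_i=\emptyset .
\]
Let $B_N=\baire\times\omega$, and let $c(z)=i/N$ for the least $i$ with
$z\in B_i$. The bounds on $U_i$ hold by construction, and those on $L_j$ hold
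because $L_j\subseteq K_i$ for $i<j$. Moreover $c$ changes by at most $1/N$
along an edge of $H$.

If $uRv$, then every $u_m$ is $H$-adjacent to points $v_n$ which are arbitrarily
close to it. So $\hat c_v\le\hat c_u+1/N$, and symmetrically.
\end{proof}

\subsection{Smoothing}

\begin{lemma}\label{halve}
Every $\eps$-narrow marking $Q$ of $\M$ is within $2\eps$ of an
$\eps/2$-narrow marking of $\M$.
\end{lemma}

\begin{proof}
Let $\D$ be the $\Pi^1_1$ family of all $d_T$, where $T$ is a marking of $\M$
within $2\eps$ of $Q$. We check the hypothesis of Theorem~\ref{exchange} for
$\D$ and $\eps/2$. Let $S$ be the $\Sigma^1_1$ set of pairs $(u,v)\in E$ such
that $v$ does not $\eps/2$-locate $u$ for any member of $\D$, and suppose that
$S\ne\emptyset$.

Apply Proposition~\ref{UC} to $\{d_Q\}$, $\eps$ and the first projection of $S$,
obtaining $A'$ and $r$. Fix $N\ge2/\eps$. By Lemma~\ref{short} there is a
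nonempty $\Sigma^1_1$ set $S'\subseteq S\cap(A'\times\baire)$ such that $R(S')$
is $r/N$-short. For $1\le k\le N$ the relation $R(S')^{(k)}$ is $r$-short and is
contained in $A'\times A'$. So, with $R=R(S')\cup\Delta$,
\[
d_Q\le\eps\quad\text{on }R^{(N)}.
\]
The point is that this bound does not grow with $N$. Put
\[
U_i=\{u_m:Q_u(u_m)\le i/N\},\qquad L_i=\{u_m:Q_u(u_m)\ge i/N+\eps\}.
\]
If $i<j$, $u_m\in U_i$, $v_n\in L_j$ and $uR^{(N)}v$, then $Q_u(v_n)\ge j/N$.
Since $Q_u$ is $1$-Lipschitz, $\rho(u_m,v_n)\ge1/N$. Thus Lemma~\ref{interp}
applies, and the function $c$ which it gives satisfies
\[
Q_u(u_m)-\eps-1/N\le c(u_m)\le Q_u(u_m)+1/N .
\]
By \eqref{env}, $\hat c$ is within $2\eps$ of $Q$. Also $d_{\hat c}\le\eps/2$ on
$R(S')$. This contradicts $\emptyset\neq S'\subseteq S$.

By Theorem~\ref{exchange} and selection there are a Hyp sequence $(T^k)$ of
markings within $2\eps$ of $Q$ and a Hyp function $i$ such that every $v\in[u]$
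$\eps/2$-locates $u$ for $d_{T^{i(u)}}$. Define $Q'_u=T^{i(u)}_u$. Then $Q'$ is
a marking within $2\eps$ of $Q$. To see that it is $\eps/2$-narrow, intersect a
set locating $u$ for $d_{T^{i(u)}}$ with the Hyp set $\{u':i(u')=i(u)\}$.
\end{proof}

\begin{thm}[Smoothing]\label{smooth}
Every $\eps$-narrow marking of $\M$ is within $4\eps$ of a narrow marking of
$\M$.
\end{thm}

\begin{proof}
By Lemma~\ref{halve} and dependent choice there is a Hyp sequence $(Q^k)$ of
markings, beginning with the given one, such that $Q^k$ is $2^{-k}\eps$-narrow
and within $2^{1-k}\eps$ of $Q^{k+1}$. Its uniform limit is a marking within
$2^{2-k}\eps$ of $Q^k$. So the limit is $9\cdot2^{-k}\eps$-narrow for every $k$.
\end{proof}

\subsection{Turning a marking into a point}

We would like to adjoin the closure of $\{Q_u:u\in[v]\}$ to $\M_v$ as a new
sort. But $v$ may be unable to list a dense subset of this set in a Hyp way. We
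therefore enlarge the set, and use smoothing to keep it separable.

\begin{lemma}\label{approx}
Let $Q$ be a narrow marking of $\M$ and let $\delta$ be given. There is a Hyp
sequence $(T^n)$ of narrow markings of $\M$ such that whenever $uEv$ we have
$\|Q_u-T^n_v\|\le\delta$ for some $n$.
\end{lemma}

\begin{proof}
Let $\eps=\delta/13$. For $(u,v)\in E$, select in a Hyp way a code of a Hyp$(v)$
set which contains $u$ and has $d_Q$-diameter at most $\eps$. This partitions
$E$ into a Hyp sequence of sets $S_n$ whose sections $S_n^v$ all have
$d_Q$-diameter at most $\eps$. It is enough to find, for each $n$, a narrow
marking $T$ with $\|Q_u-T_v\|\le\delta$ for all $(u,v)\in S_n$. Indeed this is a
$\Pi^1_1$ condition on $n$ and a code for $T$, so selection then gives the
sequence.

Fix $n$. For all $v$ and $m$ there is a rational $q\in[0,1]$ such that
$|q-Q_u(v_m)|\le\eps$ for every $u\in S_n^v$. This condition is $\Pi^1_1$, so we
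can select such a value $c(v_m)$ in a Hyp way. By \eqref{env},
\begin{equation}\label{close}
\|\hat c_v-Q_u\|\le\eps\qquad\text{for }(u,v)\in S_n .
\end{equation}

Suppose $(u,v)\in S_n$ and $wEv$. Since $Q$ is narrow, $u$ lies in a
$\Sigma^1_1(w)$ set $B\subseteq[w]$ of $d_Q$-diameter at most $\eps$. The set
$\{v':B\cap S_n^{v'}\ne\emptyset\}$ is a $\Sigma^1_1(w)$ subset of $[w]$
containing $v$. By \eqref{close} its $d_{\hat c}$-diameter is at most $3\eps$.
Thus the $\Sigma^1_1$ set $\{v:S_n^v\ne\emptyset\}$ is contained in the
$\Pi^1_1$ set of those $v$ which are $3\eps$-located for $d_{\hat c}$ by every
$w\in[v]$. Let $A$ be a Hyp set between the two.

The marking which equals $\hat c_v$ for $v\in A$ and $0$ for $v\notin A$ is
$3\eps$-narrow: intersect the locating sets with $A$, and use $[w]\setminus A$
for the remaining points. By Theorem~\ref{smooth} it is within $12\eps$ of a
narrow marking $T$. By \eqref{close}, $T$ is as required.
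\end{proof}

\begin{defn}
Let $Z\subseteq\baire^2$. A field $\M$ with a marking $Q$
\emph{$\delta$-separates} $Z$ if
\[
\|Q_y\circ\pi-Q_x\|\ge\delta
\]
for all $(x,y)\in Z$ and all isomorphisms $\pi:\M_x\to\M_y$. A field $\M$
\emph{distinguishes} $Z$ if $\rho(\pi(x_0),y_0)=1$ for all such $x,y,\pi$.
\end{defn}

Both notions are symmetric in $x$ and $y$. For a single pair $(x,y)$ they are
$\Pi^1_1$ in the pair and the codes. For a $\Sigma^1_1$ set $Z$ they are
therefore $\Pi^1_1$ in the codes.

\begin{prop}\label{adjoin}
If $Z$ is $\delta$-separated by a field with a narrow marking, then some field
distinguishes $Z$.
\end{prop}

\begin{proof}
Let $\M$ and $Q$ be given. We may assume $\delta\le1$. Given a Hyp sequence of
narrow markings, apply Lemma~\ref{approx} to each of its terms with each
tolerance $2^{-j}$. By selection the results can be arranged into another Hyp
sequence of narrow markings. Start with $Q$, repeat this $\omega$ times by
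dependent choice, and enumerate all the markings obtained. We get a Hyp
sequence $(Q^n)$ with $Q^0=Q$ such that
\begin{equation}\label{dense}
\inf_n\|Q^m_u-Q^n_v\|=0\qquad\text{whenever }uEv\text{ and }m\in\omega .
\end{equation}

Define a field $\M'$ with two sorts, at distance $1$ from each other. Its point
$(u,2n+1)$ is the point $u_n$ of $\M_u$, with the old metric. Its point $(u,2n)$
is the function $Q^n_u$, and the distance between two functions
$\Lambda,\Lambda'$ over the same class is $\min(1,\|\Lambda-\Lambda'\|/\delta)$.
Points over different classes are at distance $1$. The predicates are the
indicator of the old sort, the old predicates, and evaluation
$(\Lambda,b)\mapsto\Lambda(b)$. Each is extended by $0$ where it has not been
defined. They are $1$-Lipschitz in each variable, and \eqref{dense} gives
condition (ii). So $\M'$ is a field. The new sort of $\M'_u$ is the closure of
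$\{Q^n_u:n\in\omega\}$ in $\Lip(\M_u)$.

An isomorphism $\pi':\M'_x\to\M'_y$ restricts to an isomorphism
$\pi:\M_x\to\M_y$. Since it preserves evaluation, $\pi'(Q_x)=Q_x\circ\pi^{-1}$.
If $(x,y)\in Z$, it follows that $\|\pi'(Q_x)-Q_y\|\ge\delta$. As $Q_x$ and
$Q_y$ are the points $(x,0)$ and $(y,0)$ of $\M'$, this field distinguishes $Z$.
\end{proof}

Finally, a Hyp sequence of fields $\M^k$ has a \emph{sum} $\M$. The structure
$\M_u$ is the disjoint union of the $\M^k_u$, placed at distance $1$ from one
another. Its predicates are the indicators of the summands and the predicates
of each summand, extended by $0$. An isomorphism $\M_x\to\M_y$ restricts to an
isomorphism $\M^k_x\to\M^k_y$ for each $k$.

\section{Eliminating the parameter}

\subsection{A rank for inequivalent pairs}

We use a version of Hjorth's back-and-forth relations (see \cite{Drucker}). For
$p,q\in Y$ and $\alpha<\omega_1$, define $p\preceq^r_\alpha q$ by recursion to
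mean that
\begin{enumerate}[(a)]
\item $p$ is in the closure of $V_r\cdot q$, and
\item for all $\beta<\alpha$ and all $r'$ there is $g\in V_r$ with
$g\cdot q\preceq^{r'}_\beta p$.
\end{enumerate}
By induction on $\alpha$ these relations are analytic.

\begin{lemma}\label{bound}
There are $\alpha<\omega_1$ and $r$ such that $f(x)\not\preceq^r_\alpha f(y)$
for all $E$-inequivalent $x,y\in W$.
\end{lemma}

\begin{proof}
Let $J$ be the set of pairs $(f(x),f(y))$ with $x,y\in W$ inequivalent. It is
analytic and symmetric, and it consists of pairs from different orbits. Fix a
complete compatible metric $d_G$ on $G$. A \emph{position} is a tuple
$(p,q,a,b,k)$ such that $(p,q)\in J$, $a,b\in G$, $k\in\omega$, and $a\cdot p$
is in the closure of $V_{2^{-k}}b\cdot q$. Its \emph{successors} are the
positions $(q,p,b',a,k+1)$ with $d_G(b,b')<2^{-k}$.

Along an infinite sequence of successive positions, the group elements attached
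to $p$ would converge to some $a$, and those attached to $q$ to some $b$. By
continuity of the action we would get $a\cdot p=b\cdot q$, which is impossible.
So the successor relation is well-founded. As it is analytic, the ranks of all
positions are less than some $\alpha<\omega_1$ \cite[31.1]{Kechris}.

Call $r$ \emph{small for} $(b,k)$ if $r\le2^{-k}$ and $d_G(gb,b)<2^{-k}$ for all
$g\in V_r$. We claim that if $(p,q)\in J$, $r$ is small for $(b,k)$ and
$a\cdot p\preceq^r_\beta b\cdot q$, then $(p,q,a,b,k)$ is a position of rank at
least $\beta$. It is a position by (a). Given $\beta'<\beta$, choose $r'$ small
for $(a,k+1)$. By (b) there is $g\in V_r$ with
$gb\cdot q\preceq^{r'}_{\beta'}a\cdot p$. By induction, $(q,p,gb,a,k+1)$ is a
successor of rank at least $\beta'$. This proves the claim. The lemma follows by
taking $a=b=1$, $k=0$ and $r$ small for $(1,0)$.
\end{proof}

\subsection{The induction}

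The ordinal in the next proposition need not be recursive. It measures the
length of the proof, and it does not occur in the field that is produced.

\begin{prop}\label{induction}
Let $Z\subseteq\baire^2$ be $\Sigma^1_1$. Suppose that for some
$\alpha<\omega_1$ and some $r$ we have $f(x)\not\preceq^r_\alpha f(y)$ for
almost every $(x,y)\in Z$. Then some field distinguishes $Z$.
\end{prop}

\begin{proof}
We argue by induction on $\alpha$, for all $Z$ and $r$ at once. Let $N=32$.

\begin{claim}\label{c1}
Let $R\subseteq E$ be reflexive, symmetric and $r/N$-short. Then there is a
field with a marking $Q$ which $1/2$-separates $Z$ and has $d_Q\le1/N$ on $R$.
\end{claim}

\begin{proof}
Call a field with a marking $Q$ \emph{suitable} if $d_Q\le1/N$ on $R$. This is
$\Pi^1_1$ in the codes. It suffices to show that every pair in $Z$ is
$1/2$-separated by a suitable marked field. For then selection gives a Hyp
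sequence of suitable $(\M^k,Q^k)$ such that each pair in $Z$ is $1/2$-separated
by one of them. The sum of the $\M^k$, marked by $Q^k$ on the $k$th summand, is
then as required.

So suppose that the $\Sigma^1_1$ set of pairs in $Z$ which are not
$1/2$-separated by any suitable marked field is nonempty. By the definition of
$\preceq^r_\alpha$ and Lemma~\ref{ae}(2), it has a nonempty $\Sigma^1_1$ subset
$Z'$ for which one of the following holds.
\begin{enumerate}[(a)]
\item There is a basic open $O\subseteq Y$ such that $f(x)\in O$ and
$O\cap V_r\cdot f(y)=\emptyset$ for almost every $(x,y)\in Z'$.
\item There are $\beta<\alpha$ and $r'$ such that, for almost every
$(x,y)\in Z'$, we have $g\cdot f(y)\not\preceq^{r'}_\beta f(x)$ for all
$g\in V_r$.
\end{enumerate}
Consider the $\Sigma^1_1$ set
\[
Z''=\{(w,x):(\exists y)\ (x,y)\in Z'\text{ and }yR^{(N)}w\}.
\]
We show that some field distinguishes $Z''$. The relation $R^{(N)}$ is
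$r$-short. So almost every triple $(x,y,w)$ with $(x,y)\in Z'$ and $yR^{(N)}w$
satisfies $f(w)\in V_r\cdot f(y)$, as well as the condition on $(x,y)$ in (a) or
(b). We project to $(w,x)$, using Lemma~\ref{ae}(3).

In case (b) we obtain $f(w)\not\preceq^{r'}_\beta f(x)$ a.e.\ on $Z''$, and the
induction hypothesis applies.

In case (a) we obtain $f(w)\notin O$ and $f(x)\in O$ a.e.\ on $Z''$. The
intersection of the two projections of $Z''$ is therefore meager. Being
$\Sigma^1_1$, it is empty. Let $B$ be a Hyp set separating the projections.
Take a field whose structures have one point, and mark $\M_u$ by the constant
$1$ if $u\in B$ and by $0$ otherwise. This marking is narrow and $1$-separates
$Z''$, so Proposition~\ref{adjoin} applies.

In either case let $\M$ distinguish $Z''$. Put
\begin{align*}
U_0&=\{w_0:w\in\baire\},\\
L_N&=\{y_n:(\exists x)(\exists\pi)\ (x,y)\in Z',\ \pi:\M_x\cong\M_y,\
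\rho(\pi(x_0),y_n)<1/2\},
\end{align*}
and let all other $U_i$ and $L_i$ be empty. These sets are $\Sigma^1_1$. Suppose
that $y_n\in L_N$, as witnessed by $x$ and $\pi$, and that $wR^{(N)}y$. Then
$(w,x)\in Z''$ and $\M_w=\M_y$, so $\rho(\pi(x_0),w_0)=1$. Hence
$\rho(w_0,y_n)\ge1/2$.

Lemma~\ref{interp} now gives a function $c$ which is $0$ on $U_0$ and $1$ on
$L_N$, and such that $(\M,\hat c)$ is suitable. Let $(x,y)\in Z'$ and
$\pi:\M_x\cong\M_y$. Then $\hat c_x(x_0)=0$. For every $n$, either $c(y_n)=1$ or
$\rho(\pi(x_0),y_n)\ge1/2$, so $\hat c_y(\pi(x_0))\ge1/2$. Thus $(\M,\hat c)$
$1/2$-separates $Z'$, contrary to the choice of $Z'$.
\end{proof}

\begin{claim}\label{c2}
Some field with a narrow marking $1/8$-separates $Z$.
\end{claim}

\begin{proof}
Let $\D$ be the $\Pi^1_1$ family of all $d_Q$, where $(\M,Q)$ is a marked field
which $1/2$-separates $Z$. Let $S$ be the $\Sigma^1_1$ set of pairs $(u,v)\in E$
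such that $v$ does not $1/N$-locate $u$ for any member of $\D$. If $S$ were
nonempty, it would have a nonempty $\Sigma^1_1$ subset $S'$ such that $R(S')$ is
$r/N$-short. Claim~\ref{c1}, applied to $R(S')\cup\Delta$, would then give
$d\in\D$ with $d\le1/N$ on $R(S')$. This is impossible, so $S=\emptyset$.

By Theorem~\ref{exchange} and selection, there are a Hyp sequence of marked
fields $(\M^k,Q^k)$, each of which $1/2$-separates $Z$, and a Hyp function $i$
such that every $v\in[u]$ $1/N$-locates $u$ for $d_{Q^{i(u)}}$. Let $\M$ be the
sum of the $\M^k$. Let $Q_u$ equal $\frac12Q^{i(u)}_u$ on the summand with index
$i(u)$, and $1$ on all other summands.

As in Lemma~\ref{halve}, intersecting the locating sets with the level sets of
$i$ shows that $Q$ is $1/64$-narrow. Let $(x,y)\in Z$ and $\pi:\M_x\cong\M_y$.
Looking at the summand with index $i(x)$, we see that $\|Q_y\circ\pi-Q_x\|$ is
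at least $1/4$ if $i(x)=i(y)$, and at least $1/2$ otherwise. So $(\M,Q)$
$1/4$-separates $Z$. By Theorem~\ref{smooth}, $Q$ is within $1/16$ of a narrow
marking, and this marking $1/8$-separates $Z$.
\end{proof}

Claim~\ref{c2} and Proposition~\ref{adjoin} complete the induction.
\end{proof}

\subsection{Complete invariants}

It remains to remove the dependence on the base points $u_0$, which vary within
a class.

\begin{thm}\label{complete}
There is a complete field for $E$.
\end{thm}

\begin{proof}
Almost every pair in $\baire^2\setminus E$ lies in $W^2$. So by
Lemma~\ref{bound} and Proposition~\ref{induction}, some field $\M$ distinguishes
$\baire^2\setminus E$. Let
\begin{align*}
B_0&=\{u_0:u\in\baire\},\\
K&=\{y_n:(\exists x)(\exists\pi)\ \neg\,xEy,\ \pi:\M_x\cong\M_y,\
\rho(\pi(x_0),y_n)<1/4\}.
\end{align*}
Then $K$ is $\Sigma^1_1$ and $\rho(B_0,K)\ge3/4$. Indeed, let $x$ and $\pi$
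witness that $y_n\in K$. If $uEy$, then $u$ is inequivalent to $x$ and so
$\rho(\pi(x_0),u_0)=1$. Otherwise $\rho(u_0,y_n)=1$.

By separation and dependent choice there is a Hyp sequence of sets
$B_k\subseteq\baire\times\omega$, beginning with $B_0$, such that
\[
\rho(B_k,K)\ge\tfrac12+2^{-k-2},\qquad
\{z:\rho(z,B_k)<2^{-k-3}\}\subseteq B_{k+1}.
\]
(To get $B_{k+1}$, separate the last displayed $\Sigma^1_1$ set from the
$\Sigma^1_1$ set $\{z:\rho(z,K)<\frac12+2^{-k-3}\}$.) The union $B$ of the $B_k$
is Hyp and $\rho$-open, and $\rho(B,K)\ge1/2$.

The function $P(z)=\rho(z,B)$ is $1$-Lipschitz. It is also Hyp: since $B$ is
open and $(u_n)_n$ is dense in $[u]\times\omega$,
\[
P(u_m)=\inf\{\rho(u_m,u_n):n\in\omega,\ u_n\in B\}.
\]
Add $P$ to $\M$ as a new unary predicate. Suppose that $x$ and $y$ are
inequivalent and $\pi:\M_x\cong\M_y$. Then $\pi(x_0)$ is a limit of points
$y_n\in K$, so $P(\pi(x_0))\ge1/2$, whereas $P(x_0)=0$. Thus $\pi$ does not
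preserve $P$, and the expanded field is complete.
\end{proof}

\begin{proof}[Proof of Theorem A]
The implication (1)$\Rightarrow$(3) is trivial, (3)$\Rightarrow$(2) follows from
Theorem~\ref{complete}, and (2)$\Rightarrow$(1) follows from Fact~\ref{below}.
\end{proof}

\noindent\textbf{Remark.} Everything above relativizes to a real $z$. Thus a
Hyp$(z)$ equivalence relation is classifiable by orbits iff it has a complete
Hyp$(z)$ field. For this it is enough that the relation be classifiable by
orbits on a Borel set which is comeager in the topology generated by the
$\Sigma^1_1(z)$ sets.

\section{Consequences in the noneffective setting}

\begin{proof}[Proof of Theorem B]
The Borel codes $z$ of equivalence relations on $\baire$ form a $\Pi^1_1$ set,
and the coded relation $E_z$ is Hyp$(z)$ uniformly in $z$. By the preceding
remark, $E_z$ is classifiable by orbits iff some $e\in\omega$ codes a complete
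Hyp$(z)$ field for $E_z$. This condition is $\Pi^1_1$ in $z$.

For hardness, assign to each tree $T$ on $\omega$ the relation $E_T$ on
$\baire\times\baire^\omega$ given by
\[
(a,x)\,E_T\,(b,y)\iff a=b\ \wedge\ \big(x=y\ \vee\ (a\in[T]\wedge xE_1y)\big).
\]
A Borel code for $E_T$ can be obtained continuously from $T$. If $T$ is
well-founded, then $E_T$ is equality. Otherwise $E_1$ is Borel reducible to
$E_T$, so $E_T$ is not classifiable by orbits \cite{KL}.
\end{proof}

\noindent\textbf{Remark.} The upper bound uses more than Theorem A(2). To say
that a Hyp function sends equivalent points to isomorphic structures is a
$\Pi^1_2$ statement on its face. A field specifies the isomorphisms.

\begin{proof}[Proof of Theorem C]
We may assume that $X=\baire$. Fix $z$ such that $E$ is Hyp$(z)$.

(a) By the relativization of Fact~\ref{GH}, the topology generated by the
$\Sigma^1_1(z)$ sets is Polish on a dense open set $X_0$. There it refines the
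usual topology. So by the Lusin-Souslin theorem $X_0$ is Borel, and the two
topologies have the same Borel subsets of $X_0$. Take the topological sum of
$X_0$ and a Polish topology on $\baire\setminus X_0$ with the usual Borel sets.
A Borel set which is comeager in this sum is comeager in the topology generated
by the $\Sigma^1_1(z)$ sets. Now apply the remark at the end of \S5.

(b) In each such topology a Baire measurable reduction is Borel on a comeager
Borel set, so (a) applies.

(c) Let $\baire=\bigcup_nA_n$, and let $f_n$ be a Borel reduction of $E$ on
$A_n$ to the orbit equivalence relation of a $G_n$-space $Y_n$. The saturation
$[A_n]_E$ is analytic. By the Jankov-von Neumann theorem there is a map
$s_n:[A_n]_E\to A_n$ with $s_n(x)Ex$ which is measurable for the
$\sigma$-algebra generated by the analytic sets. Send $x$ to $f_n(s_n(x))$,
where $n$ is least with $x\in[A_n]_E$. This reduces $E$ to the orbit
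equivalence relation of $\prod_nG_n$ acting on the disjoint union of the $Y_n$.
The reduction is measurable for the same $\sigma$-algebra, so (b) applies.

(d) We may assume that $p$ is also Hyp$(z)$. For $t\in2^\omega$ let $E^t$ agree
with $E$ on $p^{-1}(t)$ and identify all points outside $p^{-1}(t)$. Then $E^t$
is classifiable by orbits, and it is Hyp$(z,t)$ uniformly in $t$. So it has a
complete Hyp$(z,t)$ field. By selection relative to $z$, a code for such a field
$\M^t$ can be chosen as a Borel function of $t$. Send $x$ to the code of
$\M^{p(x)}_x$, expanded by constant predicates which record the digits of
$p(x)$. This is a Borel reduction of $E$ to $\iso$, and Fact~\ref{below}
finishes the proof.
\end{proof}

Our construction does not preserve the acting group, and it uses in several
places that $E$ is Hyp. This leaves the following questions. The last of them
is Question 1 of \cite{FFT}.

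\begin{quest}
Is every $\Sigma^1_1$ equivalence relation which is classifiable by orbits Hyp
reducible to $\iso$?
\end{quest}

\begin{quest}
Suppose that a Hyp equivalence relation is Borel reducible to the orbit
equivalence relation of an abelian Polish group. Is it Hyp reducible to that of
a Hyp action of a recursively presented abelian Polish group? What if
``abelian'' is replaced by ``having a complete left-invariant metric''?
\end{quest}

\begin{quest}
Does Borel reducibility to $E_0$ imply Hyp reducibility to $E_0$ for Hyp
equivalence relations?
\end{quest}

\end{document}
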